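\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,fullpage,enumitem,titlesec,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{para}[defn]{}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{assumption}[defn]{Assumption}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Cyl}{\mathscr{P}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}

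\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Orthogonal subcategories of locally bounded enriched categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lucyshyn-Wright and Parker that suitable orthogonal subcategories of locally bounded enriched categories are reflective and locally bounded. Their proof is a reduction to unenriched theorems of Freyd and Kelly and of Kelly, and ours uses neither. A single chain, whose length is fixed in advance, factorizes an arbitrary family of morphisms from one object into the subcategory. The reflection, the factorization system, and the cointersections of the subcategory are three instances of this construction. The argument also removes the cowellpoweredness hypothesis from the local boundedness theorem, both for orthogonal subcategories and for models of enriched limit sketches.
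\end{abstract}

\section{Introduction}

Freyd and Kelly proved that suitable orthogonal subcategories of a cowellpowered locally bounded category are reflective and locally bounded \cite[4.1.3, 4.2.2]{FK}. Kelly later obtained the reflectivity without cowellpoweredness \cite[\S 10]{Kellytrans}, by means of his theory of well-pointed endofunctors and a convergence lemma for chains going back to Koubek and Reiterman \cite{KR}. Lucyshyn-Wright and Parker introduced locally bounded \emph{enriched} categories, extended both results to them \cite[Theorem 10.4]{LWP}, and deduced corresponding results for models of limit sketches \cite[Theorems 11.5, 11.7]{LWP}. Their proof converts the enriched orthogonality condition into an ordinary one, using a lemma on bifunctors. It then invokes Kelly's theorem for reflectivity and the theorems of Freyd and Kelly for local boundedness, so that it rests on two separate transfinite arguments. More recently, Ko \cite{Ko} has derived an enriched reflection theorem from an enriched small object argument; it concerns a set of morphisms subject to a smallness condition, and is applied to locally presentable enriched categories.

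The purpose of this paper is to prove the whole of \cite[Theorem 10.4]{LWP} by one elementary construction. The difficulty is that boundedness, relative to a factorization system $(\E,\M)$, says something only about unions of $\M$-subobjects, whereas the chain of pushouts in a small object argument need not consist of $\M$-morphisms. We therefore carry along the chain a possibly large family of morphisms into the subcategory, and after every step we pass to the furthest $\E$-quotient to which this family descends. Cancellation then forces all the connecting morphisms into $\M$. The chain thus reaches the subcategory at the first stage to which boundedness applies, and no convergence lemma is needed. Three choices of the family give the reflection, the factorization system, and the cointersections. The third choice shows that the subcategory is locally bounded even when the ambient category is not cowellpowered, which to our knowledge is new also for ordinary categories.

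Several of the ingredients are classical. The closest precedent is the proof of \cite[4.1.3]{FK}, where a solution set is obtained by enlarging the image of a \emph{single} morphism, transfinitely, inside an orthogonal object; our construction can be read as a version of that argument for large families. The pushout step is Quillen's \cite{Quillen}, and it is combined with quotients in, e.g., \cite[1.37]{AR}; see \cite{AHeS} for the small object argument in the setting of Freyd and Kelly. Factorizations of large families by cointersection, and their use in constructing adjoints and colimits, are familiar from \cite{Tholen} and \cite[\S\S 15--16]{AHS}. Approaching a reflection through an intermediate epireflective subcategory, here formed by the \emph{separated} objects, is an idea found in \cite{Baron}.

The paper is arranged as follows. Section \ref{notation} recalls the definitions. Section \ref{basic} proves three known facts about locally bounded $\V$-categories, so that we rely on nothing beyond elementary enriched category theory and the elementary properties of factorization systems. Section \ref{sources} treats large families of morphisms. In Section \ref{orth} we carry out the construction (\ref{factor}) and prove the main theorem (\ref{main}), and in Section \ref{sketches} we apply the same construction to limit sketches.

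\section{Notation and terminology}\label{notation}

We follow \cite{Kelly} for enriched categories and \cite{LWP} for local boundedness. The base $\V$ is a locally small symmetric monoidal closed category, $\B_0$ is the ordinary category underlying a $\V$-category $\B$, and $V\otimes X$ and $[V,X]$ denote tensors and cotensors. The letters $\alpha,\beta$ denote regular cardinals. We say that $h$ \emph{factors through} $m$ if $h=mh'$ for some $h'$, and that $h$ \emph{extends along} $e$ if $h=h'e$ for some $h'$.

\begin{para}\label{fs}
A factorization system $(\E,\M)$ is \emph{proper} when $\E$ consists of epimorphisms and $\M$ of monomorphisms. We use the following standard facts without comment (see \cite[\S 2]{FK}). The class $\E$ contains all coequalizers and is stable under pushouts, coproducts, and cointersections (wide pushouts). The class $\M$ contains all equalizers, and $gf\in\M$ implies $f\in\M$. Morphisms in $\E\cap\M$ are invertible. A left adjoint preserves $\E$ iff its right adjoint preserves $\M$.

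A factorization system on $\B_0$ is \emph{enriched} if for all $e:A\to A'$ in $\E$ and $m:Y'\to Y$ in $\M$, the object $\B(A',Y')$ is the pullback of $\B(e,Y)$ and $\B(A,m)$. Properness then means that all $\B(e,X)$ and $\B(X,m)$ are monomorphisms. Let $\V$ carry a proper enriched factorization system. A \textbf{$\V$-factegory} is a $\V$-category $\B$ with such a system for which every $\B(X,-)$ preserves $\M$. It is \textbf{cocomplete} if it has small weighted colimits and conical cointersections of arbitrary classes of $\E$-morphisms. In that case $V\otimes(-):\B\to\B$ preserves $\E$ because the system is enriched, and $(-)\otimes X:\V\to\B$ preserves $\E$ because its right adjoint preserves $\M$. \qed
\end{para}

\begin{para}\label{cot}
In a cotensored $\V$-category we have $\B_0(X,[V,Y])\cong\V_0(V,\B(X,Y))$. Consequently $\B(e,Y)$ is monic for every epimorphism $e$, all colimits in $\B_0$ are conical colimits in $\B$, and a factorization system on $\B_0$ is enriched iff $\M$ is stable under cotensors. \qed
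\end{para}

\begin{para}\label{tight}
A small family $(x_i:X_i\to X)$ is a \textbf{tight sink} if a morphism $h:X\to Y$ factors through an $\M$-morphism $m:Y'\to Y$ whenever all the $hx_i$ do. Given coproducts, this says that $\coprod_iX_i\to X$ lies in $\E$. Colimit cocones are tight, and a tight sink followed by an $\E$-morphism is tight. An $\M$-morphism through which a tight sink factors is invertible (take $h=1$).

An \emph{$\M$-sink} is a sink of $\M$-morphisms. It is \emph{$\beta$-filtered} if any fewer than $\beta$ of its members factor through a single member, and its \emph{union} is the $\M$-subobject through which it factors by a tight sink. A $\V$-functor between cocomplete $\V$-factegories is \textbf{$\beta$-bounded} if it preserves $\M$ and $\beta$-filtered unions; equivalently, if it preserves $\M$ and the tightness of $\beta$-filtered $\M$-sinks. It is a \textbf{$\beta$-bounding right adjoint} if it also has a left adjoint with counit pointwise in $\E$. An object $X$ is (enriched) \textbf{$\beta$-bounded} if $\B(X,-):\B\to\V$ is so, and \emph{ordinary $\beta$-bounded} if $\B_0(X,-):\B_0\to\Set$ is so. Omitting the cardinal from any such term means that it applies for some cardinal. \qed
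\end{para}

\begin{para}\label{gen}
A set $\h$ of objects of a cocomplete $\V$-factegory $\B$ is an \textbf{enriched generator} if $(\B(H,X)\otimes H\to X)_{H\in\h}$ is tight for each $X$. After transposition, this says that for all $h:X\to Y$ and all $m:Y'\to Y$ in $\M$,
\begin{equation}\label{G}
h\text{ factors through }m\text{ whenever }\B(H,h)\text{ factors through }\B(H,m)\text{ for all }H\in\h.
\end{equation}
A \textbf{locally $\alpha$-bounded $\V$-category} is a cocomplete $\V$-factegory with an enriched generator whose members are $\alpha$-bounded. \qed
\end{para}

\begin{assumption}
As in \cite[Theorem 10.4]{LWP}, $\V$ is throughout a \emph{locally $\alpha$-bounded closed category}. Thus $\V$ is a cocomplete $\V$-factegory with a set of objects $\G$ such that the morphisms from members of $\G$ to any given object form a tight sink, and such that the unit object and all $G$ and $G\otimes G'$ ($G,G'\in\G$) are ordinary $\alpha$-bounded. \qed
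\end{assumption}

\section{Basic properties of locally bounded \texorpdfstring{$\V$}{V}-categories}\label{basic}

Let $\B$ be a locally $\alpha$-bounded $\V$-category with enriched generator $\h$, and put $\K=\{G\otimes H\mid G\in\G,\ H\in\h\}$. The lemmas of this section are essentially known; cf.\ \cite[2.5.2, 3.1.2]{FK}, \cite{Day}, and \cite[\S\S 4--6]{LWP}.

\begin{lem}\label{wp}
The morphisms from members of $\K$ to any object $X$ form a tight sink. Hence each object of $\B$ has only a set of $\M$-subobjects, up to isomorphism.
\end{lem}

\begin{proof}
Suppose that $hu$ factors through $m\in\M$ for all $u:G\otimes H\to X$. By transposition, $\B(H,h)v$ factors through $\B(H,m)\in\M$ for all $v:G\to\B(H,X)$. So $\B(H,h)$ factors through $\B(H,m)$, and \eqref{G} applies. It follows that an $\M$-subobject of $Y$ is determined by the set of morphisms $K\to Y$ ($K\in\K$) that factor through it.
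\end{proof}

\begin{lem}\label{bdd}
Let $\beta\geq\alpha$. If a tight sink $(x_j:X_j\to X)$ has fewer than $\beta$ members and each $X_j$ is $\beta$-bounded, then $X$ is $\beta$-bounded. Every object of $\B$ is bounded.
\end{lem}

\begin{proof}
Fix a tight $\beta$-filtered $\M$-sink $(d_i:D_i\to D)$. By the assumptions on $\G$, the sink $(\B(X,d_i))$ is tight iff each $G\to\B(X,D)$ with $G\in\G$ factors through one of its members, that is, iff
\begin{equation}\label{dagger}
\text{each }h:G\otimes X\to D\text{ with }G\in\G\text{ factors through some }d_i.
\end{equation}
If the $X_j$ satisfy \eqref{dagger}, then the composites $h(G\otimes x_j)$ all factor through a single $d_i$. So does $h$, because $G\otimes(-)$ preserves coproducts and $\E$, and hence tight sinks. This proves the first claim.

Each $G'\otimes H\in\K$ satisfies \eqref{dagger}, since any $G\otimes G'\to\B(H,D)$ factors through a member of the tight sink $(\B(H,d_i))$. The second claim now follows from the first and \ref{wp}, for $\beta$ large enough.
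\end{proof}

\noindent The next proof is the usual argument for the special adjoint functor theorem.

\begin{lem}\label{complete}
$\B$ is complete.
\end{lem}

\begin{proof}
Given $F:\J\to\V$ and $D:\J\to\B$ with $\J$ small, let $\Cyl$ be the category of objects $X$ of $\B$ equipped with a cylinder $F\to\B(X,D-)$. The projection $\Cyl\to\B_0$ creates the conical colimits that exist in $\B$. Let $S$ be the coproduct of all objects of $\Cyl$ lying over $\K$, and let $S\to L$ be the cointersection of all its $\E$-quotients in $\Cyl$. By \ref{wp}, any $P\in\ob\Cyl$ is an $\E$-quotient of a coproduct $S'$ of objects lying over $\K$. Pushing out along the evident $S'\to S$ maps $P$ to an $\E$-quotient of $S$, and hence to $L$. The coequalizer of two morphisms $P\to L$ gives another $\E$-quotient of $S$, so it has a retraction, and the two morphisms agree. Thus $L$ is terminal in $\Cyl$. Applying this to the cylinders with vertex $V\otimes X$, for all $V$ and $X$, shows that $L$ is the limit $\{F,D\}$.
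\end{proof}

\section{Factorization of sources}\label{sources}

A \emph{source} is a possibly large family $(f_k:X\to C_k)$ of morphisms with a specified common domain. It \emph{extends along} a morphism if each of its members does. The following notion is dual to tightness.

\begin{defn}
A source $(g_k:Q\to C_k)$ is an \textbf{$\M$-source} if a morphism $u:A\to Q$ extends along an $\E$-morphism $e:A\to A'$ whenever all the $g_ku$ do. \qed
\end{defn}

\noindent A single $\M$-morphism is an $\M$-source, by the diagonal property. In general, the members of an $\M$-source need not lie in $\M$.

\begin{lem}\label{src}
The following hold in cocomplete $\V$-factegories.
\begin{enumerate}[leftmargin=*]
\item Every source $(f_k)$ has the form $(g_ke)$ with $e\in\E$ and $(g_k)$ an $\M$-source.
\item If an $\M$-source extends along $h$, then $h\in\M$.
\item A right adjoint that preserves $\M$ preserves $\M$-sources.
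\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $e:X\to Q$ be the cointersection of all $\E$-morphisms along which $(f_k)$ extends, and write $f_k=g_ke$. Given $u:A\to Q$ such that all $g_ku$ extend along $e'\in\E$, let $p:Q\to P$ be the pushout of $e'$ along $u$. Then $(g_k)$ extends along $p$, so $(f_k)$ extends along $pe\in\E$. Hence $e=rpe$ for some $r$, and $rp=1$. As $pu$ extends along $e'$, so does $u=rpu$.

(2) Write $h=me$ with $e\in\E$ and $m\in\M$. The $\M$-source extends along $e$, and hence so does the identity. Being also an epimorphism, $e$ is invertible.

(3) Let $L\dashv U$ be the adjunction, so that $L$ preserves $\E$. A morphism $A\to UQ$ extends along $e$ iff its transpose extends along $Le$, and the claim follows.
\end{proof}

\section{Reflectivity and local boundedness of orthogonal sub-\texorpdfstring{$\V$}{V}-categories}\label{orth}

Let $\B$ be a locally $\alpha$-bounded $\V$-category. For a morphism $\theta:M_\theta\to N_\theta$ and an object $X$, we write $\theta\perp_\V X$ if $\B(\theta,X)$ is invertible, and we use the same notation for classes of morphisms and of objects. The objects $X$ with $\Theta\perp_\V X$ form the \emph{$\V$-orthogonal sub-$\V$-category} $\Theta^{\perp_\V}$. Throughout this section $\C$ is a sub-$\V$-category of this form. It is closed under limits in $\B$, because representables preserve limits. In particular, by \ref{complete}, it has equalizers and cotensors formed as in $\B$. We write $\M_\C$ for the class of $\M$-morphisms between objects of $\C$.

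\subsection{Separated objects}

\begin{defn}
An object of $\B$ is \textbf{separated} if it is the domain of an $\M$-source whose codomains lie in $\C$. For $\beta\geq\alpha$, a \textbf{$\beta$-test set} for $\C$ is a set $\Sigma$ of morphisms with $\beta$-bounded domains such that $\Sigma\perp_\V\C$ and every separated object $Q$ with $\Sigma\perp_\V Q$ lies in $\C$. \qed
\end{defn}

\begin{lem}\label{sep}
Let $Q$ be separated and $\theta\perp_\V\C$. Then $\B(\theta,Q)\in\M$. If $\theta\in\E$, then $\theta\perp_\V Q$.
\end{lem}

\begin{proof}
Let $(g_k:Q\to C_k)$ be an $\M$-source with codomains in $\C$. By \ref{src}(3), the morphisms
\[ \B(N_\theta,g_k)=\B(\theta,C_k)^{-1}\circ\B(M_\theta,g_k)\circ\B(\theta,Q) \]
form an $\M$-source in $\V$, so $\B(\theta,Q)\in\M$ by \ref{src}(2). If $\theta\in\E$, then $V\otimes\theta\in\E$ for every $V$. Every morphism $V\otimes M_\theta\to C_k$ extends along $V\otimes\theta$, and hence so does every morphism $V\otimes M_\theta\to Q$. Thus every $V\to\B(M_\theta,Q)$ factors through the monomorphism $\B(\theta,Q)$, which is therefore invertible.
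\end{proof}

\noindent To find test sets we compare morphisms by their images, as in \cite[4.1.2]{FK}.

\begin{lem}\label{small}
Let $\Delta\perp_\V\C$, and suppose that $\{N_\theta\mid\theta\in\Delta\setminus\E\}$ is essentially small. Then there is a set $\Sigma\subseteq\Delta\setminus\E$ such that $\Sigma\perp_\V Q$ implies $\Delta\perp_\V Q$ for all separated $Q$.
\end{lem}

\begin{proof}
Factorize each $\theta\in\Delta$ as $m_\theta e_\theta$. For $C\in\ob\C$, the monomorphism $\B(e_\theta,C)$ is invertible, since the composite $\B(e_\theta,C)\B(m_\theta,C)$ is invertible. For separated $Q$ we thus have $e_\theta\perp_\V Q$ by \ref{sep}, so that $\theta\perp_\V Q$ iff $m_\theta\perp_\V Q$. If $\theta\in\E$, then $m_\theta$ is invertible. The other $m_\theta$ fall into a set of isomorphism classes of arrows, by \ref{wp}, and we form $\Sigma$ by choosing one $\theta$ for each class.
\end{proof}

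\subsection{The construction}

In this subsection we suppose that $\C$ has a $\beta$-test set $\Sigma$.

\begin{para}\label{glue}
For each object $X$ of $\B$, form the pushout
\[\begin{tikzcd}[column sep=huge]
\coprod_{\theta\in\Sigma}\B(M_\theta,X)\otimes M_\theta \arrow[r,"\coprod 1\otimes\theta"] \arrow[d,"\mathsf{ev}"'] & \coprod_{\theta\in\Sigma}\B(M_\theta,X)\otimes N_\theta \arrow[d] \\
X \arrow[r,"\eta_X"'] & TX.
\end{tikzcd}\]
Since $\Sigma\perp_\V\C$, morphisms into objects of $\C$ extend uniquely along the top row, and hence uniquely along $\eta_X$. Moreover, if $x:X\to Q$ extends along $\eta_X$, then composing the square with an extension and transposing shows that $\B(M_\theta,x)$ factors through $\B(\theta,Q)$ for each $\theta\in\Sigma$. \qed
\end{para}

\begin{lem}\label{recog}
Let $Q$ be separated, and let $(x_i:X_i\to Q)$ be a tight $\beta$-filtered $\M$-sink in which each $x_i$ extends along $\eta_{X_i}$. Then $Q\in\ob\C$.
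\end{lem}

\begin{proof}
Let $\theta\in\Sigma$. The sink $(\B(M_\theta,x_i))$ is tight because $M_\theta$ is $\beta$-bounded. By \ref{glue} it factors through $\B(\theta,Q)$, which lies in $\M$ by \ref{sep} and is therefore invertible.
\end{proof}

\begin{para}\label{dense}
Call $q:X\to Y$ in $\B$ \textbf{dense} if a morphism $h:Y\to C$ factors through $m:C'\to C$ in $\M_\C$ whenever $hq$ does. Every $\E$-morphism is dense. So is $\eta_X$: if $h\eta_X=mu$, write $u=u'\eta_X$, and then $h=mu'$ by uniqueness of extensions. Dense morphisms are closed under composition, and under transfinite composition because colimit cocones are tight. Finally, if $q:X\to Q$ is dense and $u,v:Q\to C$ are morphisms of $\C$, then
\begin{equation}\label{epi}
uq=vq\quad\text{implies}\quad u=v.
\end{equation}
Indeed, $q$ factors through the equalizer of $u$ and $v$, which lies in $\M_\C$, and hence so does $1_Q$. \qed
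\end{para}

\begin{prop}\label{factor}
Every source $(f_k:X\to C_k)$ in $\B$ with codomains in $\C$ has a factorization
\[ X\xrightarrow{\ q\ }Q\xrightarrow{\ g_k\ }C_k \]
with $q$ dense, $Q\in\ob\C$, and $(g_k)$ an $\M$-source in $\B$. If $\B$ is $\E$-cowellpowered, then $q$ can be taken from a set that depends only on $X$.
\end{prop}

\begin{proof}
We define recursively a chain $(X_i)_{i\leq\beta}$ under $X$, together with $\M$-sources $(g^i_k:X_i\to C_k)_k$ that commute with the chain and extend $(f_k)$. Put
\[ Y_0=X,\qquad Y_{i+1}=TX_i,\qquad Y_i=\colim_{j<i}X_j\quad\text{for a limit ordinal }i. \]
In each case the sources already given extend uniquely to a source with domain $Y_i$. By \ref{src}(1), factorize this source as an $\E$-morphism $Y_i\to X_i$ followed by an $\M$-source $(g^i_k)_k$.

Let $Q=X_\beta$ and $g_k=g^\beta_k$. Then $Q$ is separated, and $q:X\to Q$ is dense by \ref{dense}. For $i<\beta$, the $\M$-source $(g^i_k)_k$ extends along the connecting morphism $x_i:X_i\to Q$, so $x_i\in\M$ by \ref{src}(2). The $\M$-sink $(x_i)_{i<\beta}$ is $\beta$-filtered since $\beta$ is regular, and it is tight since it is a colimit cocone followed by an $\E$-morphism. Each $x_i$ extends along $\eta_{X_i}$, by way of $TX_i\to X_{i+1}\to Q$. So $Q\in\ob\C$ by \ref{recog}.

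If $\B$ is $\E$-cowellpowered, fix a choice of colimits and a representative set of $\E$-quotients of each object. The chain below stage $i$ then determines $Y_i$, and there is only a set of choices for $Y_i\to X_i$. By induction on $i\leq\beta$, only a set of chains can arise from $X$.
\end{proof}

\begin{prop}\label{core}
$\C$ is reflective in $\B$ and is a locally $\beta$-bounded $\V$-category, with right class $\M_\C$ and with left class $\E_\C$ the dense morphisms of $\C$. The inclusion $\C\hookrightarrow\B$ is a $\beta$-bounding right adjoint. If $\B$ is $\E$-cowellpowered, then $\C$ is $\E_\C$-cowellpowered.
\end{prop}

\begin{proof}
\emph{Reflection.} Apply \ref{factor} to the source of all morphisms from $X$ to objects of $\C$. Each of them extends along $q$, uniquely by \eqref{epi}. So $\B_0(q,[V,C])$ is bijective for all $V\in\ob\V$ and $C\in\ob\C$, and therefore $\B(q,C)$ is invertible. Thus the inclusion has a left $\V$-adjoint $R$, and the $\V$-category $\C$ is cocomplete.

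\emph{Factorizations.} Apply \ref{factor} to a single morphism of $\C$. By \ref{src}(2), we obtain an $\E_\C$-morphism followed by an $\M_\C$-morphism. Both classes contain the isomorphisms and are closed under composition, and the definition of density supplies the diagonals, since $\M_\C$ consists of monomorphisms. So $(\E_\C,\M_\C)$ is a factorization system. Its right class is stable under cotensors and is sent into $\M$ by each $\C(C,-)$, and its left class consists of epimorphisms by \eqref{epi}. Hence $\C$ is a $\V$-factegory, by \ref{cot}. If the given morphism lies in $\E_\C$, then it is isomorphic to its first factor $q$, so the last clause of \ref{factor} gives the claim about cowellpoweredness.

\emph{Cointersections.} Let $(e_j:X\to Z_j)$ be any class of $\E_\C$-morphisms. Apply \ref{factor} to the source $(f_k)$ of all morphisms of $\C$ with domain $X$ that extend along every $e_j$. Each $f_k$ extends uniquely along $q$, so $q$ is the cointersection provided that it extends along every $e_j$ itself. Let $p\in\E_\C$ be the pushout in $\C$ of $e_j$ along $q$. The $\M$-source $(g_k)$ extends along $p$, so $p\in\M_\C$ by \ref{src}(2). Thus $p$ is invertible, and $q$ extends along $e_j$. The cointersection is conical by \ref{cot}.

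\emph{Unions.} Let $U\to C$ be the union in $\B$ of a $\beta$-filtered $\M_\C$-sink $(C_i\to C)$. Then $U$ is separated. Each $\eta_{C_i}$ has a retraction by \ref{glue}, so $C_i\to U$ extends along it. Hence $U\in\ob\C$ by \ref{recog}. The sink $(C_i\to U)$ is tight in $\B$, and so also in $\C$, which means that $U$ is the union in $\C$. The inclusion is therefore $\beta$-bounded. It is a $\beta$-bounding right adjoint because the counit is invertible.

\emph{Generator.} For $H$ in the enriched generator $\h$ of $\B$, the $\V$-functor $\C(RH,-)$ is isomorphic to the restriction of $\B(H,-)$. It is thus a composite of $\beta$-bounded $\V$-functors, and $\{RH\mid H\in\h\}$ inherits the property \eqref{G} from $\h$.
\end{proof}

\subsection{The main theorem}

The following is \cite[Theorem 10.4]{LWP}, except that cowellpoweredness of $\B$ is assumed there in parts (2) and (3).

\begin{theo}\label{main}
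Let $\B$ be a locally $\alpha$-bounded $\V$-category, and let $\C=\Theta^{\perp_\V}$ for a class $\Theta$ of morphisms $\theta:M_\theta\to N_\theta$ such that $\{N_\theta\mid\theta\in\Theta\setminus\E\}$ is essentially small.
\begin{enumerate}[leftmargin=*]
\item The sub-$\V$-category $\C$ is reflective in $\B$.
\item $\C$ is a locally bounded $\V$-category, and $\C\hookrightarrow\B$ is a bounding right adjoint.
\item If $M_\theta$ is $\alpha$-bounded for all $\theta\in\Theta\setminus\E$, then $\C$ is locally $\alpha$-bounded and $\C\hookrightarrow\B$ is an $\alpha$-bounding right adjoint.
\item If $\B$ is $\E$-cowellpowered, then $\C$ is $\E_\C$-cowellpowered.
\end{enumerate}
\end{theo}

\begin{proof}
Choose a set $\Sigma\subseteq\Theta\setminus\E$ by \ref{small}, with $\Delta=\Theta$. By \ref{bdd} there is some $\beta\geq\alpha$ for which the domains of its members are all $\beta$-bounded, and in case (3) we may take $\beta=\alpha$. Then $\Sigma$ is a $\beta$-test set for $\C$, and \ref{core} applies.
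\end{proof}

\begin{rmk}
For $\V=\Set$, Theorem \ref{main} gives the two theorems of Freyd and Kelly and of Kelly that are quoted as \cite[10.1, 10.2]{LWP} and used as the input to the proof given there. \qed
\end{rmk}

\section{Reflectivity and local boundedness of \texorpdfstring{$\V$}{V}-categories of models of sketches}\label{sketches}

Let $\D$ be a locally $\alpha$-bounded $\V$-category with enriched generator $\h$, let $\A$ be a small $\V$-category, and put $\B=[\A,\D]$. Evaluation at $A\in\ob\A$ has the left adjoint $L_A:\D\to\B$ given by $L_AY=\A(A,-)\otimes Y$. We first verify a fact from \cite{LWP}.

\begin{lem}\label{fun}
With the pointwise classes $\E$ and $\M$, the $\V$-category $\B$ is locally $\alpha$-bounded. It is $\E$-cowellpowered if $\D$ is.
\end{lem}

\begin{proof}
Factorize the components of a $\V$-natural transformation as $XA\xrightarrow{e_A}ZA\xrightarrow{m_A}YA$. The pullback in \ref{fs} for $e_A$ and $m_{A'}$ gives a unique $\A(A,A')\to\D(ZA,ZA')$ compatible with $e$ and $m$. The $\V$-functor axioms for $Z$, and the $\V$-naturality of pointwise diagonals, follow by cancelling the monomorphisms $\D(-,m_A)$. So we have a factorization system, and an $\E$-quotient is determined by its components, which gives the second claim. Limits and colimits are pointwise, so $\M$ is stable under cotensors and each $(-)\otimes X$ preserves $\E$. By \ref{fs} and \ref{cot}, $\B$ is thus a cocomplete $\V$-factegory, with pointwise cointersections and unions. Since $\B(L_AH,X)\cong\D(H,XA)$, the objects $L_AH$ ($A\in\ob\A$, $H\in\h$) are $\alpha$-bounded and satisfy \eqref{G}.
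\end{proof}

A \emph{limit sketch} on $\A$ is a possibly large class $\Psi$ of cylinders $F_\gamma\to\A(A_\gamma,D_\gamma-)$, where $F_\gamma:\J_\gamma\to\V$ and $D_\gamma:\J_\gamma\to\A$ with $\J_\gamma$ small. For each $X:\A\to\D$ these induce comparison morphisms
\[ c_{\gamma,X}:XA_\gamma\longrightarrow\{F_\gamma,XD_\gamma\}, \]
and $X$ is a \emph{model} if all of them are invertible. The models form a full sub-$\V$-category $\Psi\Mod(\A,\D)$ of $\B$. The next theorem contains \cite[Theorems 11.5, 11.7]{LWP}, since the $\alpha$-bounded-small weights considered there satisfy its last hypothesis by definition.

\begin{theo}\label{sketch}
$\Psi\Mod(\A,\D)$ is reflective in $[\A,\D]$ and locally bounded, and the inclusion is a bounding right adjoint. It is cowellpowered with respect to its left class if $\D$ is. If each $\J_\gamma$ has fewer than $\alpha$ objects and each $F_\gamma$ has $\alpha$-bounded values, then it is locally $\alpha$-bounded and the inclusion is an $\alpha$-bounding right adjoint.
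\end{theo}

\begin{proof}
For $Y\in\ob\D$, the Yoneda lemma gives a morphism
\[ \theta_{\gamma,Y}:F_\gamma\ast L_{D_\gamma(-)}Y\longrightarrow L_{A_\gamma}Y\qquad\text{with}\qquad\B(\theta_{\gamma,Y},X)\cong\D(Y,c_{\gamma,X}). \]
So $\C=\Psi\Mod(\A,\D)$ is the $\V$-orthogonal sub-$\V$-category determined by all the $\theta_{\gamma,Y}$. Let $\Delta$ consist of the $\theta_{\gamma,H}$ with $H\in\h$. Their codomains form a set, so we may choose $\Sigma\subseteq\Delta$ as in \ref{small}.

Suppose that $X$ is separated, with $\M$-source $(g_k:X\to C_k)$. The components of the $g_k$ at $A_\gamma$ form an $\M$-source by \ref{src}(3). This source extends along $c_{\gamma,X}$ because each $c_{\gamma,C_k}$ is invertible, so $c_{\gamma,X}\in\M$ by \ref{src}(2). If also $\Sigma\perp_\V X$, then $\Delta\perp_\V X$, so $\D(H,c_{\gamma,X})$ is invertible for all $H\in\h$. Then $c_{\gamma,X}$ is invertible by \eqref{G}, and $X$ is a model. In view of \ref{bdd}, $\Sigma$ is therefore a $\beta$-test set for some $\beta$, and \ref{core} applies.

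Under the last hypothesis we may take $\beta=\alpha$. Indeed, the domain of $\theta_{\gamma,H}$ is a coend, so it receives a tight sink from the fewer than $\alpha$ objects $F_\gamma J\otimes L_{D_\gamma J}H$ ($J\in\ob\J_\gamma$). These are $\alpha$-bounded because $\B(V\otimes Z,-)\cong\V(V,\B(Z,-))$, and so the domain is $\alpha$-bounded by \ref{bdd}.
\end{proof}

\end{document}
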